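\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\ind{{\mathbf 1}}
\def\Tcal{{\mathcal T}}
\def\Lcal{{\mathcal L}}
\def\Gcal{{\mathcal G}}
\def\eps{\varepsilon}
\def\sco{\mathrm{sc}}

\begin{document}
\title{Orienting random hypergraphs in $O(\log\log n)$ rounds\\ up to the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $(\ell,k)$-orientation of an $h$-uniform hypergraph, every hyperedge chooses $\ell$ of its vertices and every vertex is chosen at most $k$ times. A random hypergraph with $n$ vertices and $cn$ hyperedges has such an orientation when $c$ is below a known threshold $c^*$. The classical parallel algorithms for finding one stop working at a lower density, where a core appears. We show that, for $\beta=k(h-\ell)\geq 2$ and every $c<c^*$, an orientation can be found in $(2+o(1))\log_\beta\log n$ rounds of local communication. Every algorithm needs $\log_\beta\log n-O(1)$ rounds, and the factor $2$ cannot be replaced by a smaller absolute constant. For $c>c^*$, an optimal allocation needs $\Omega(\log n)$ rounds. Thus the limit of fast distributed load balancing is the orientability threshold itself. The algorithm combines a price adjustment process with a non-backtracking message-passing rule, and the lower bounds come from games on trees.
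\end{abstract}

{\bf AMS Subject Headings:} 68Q87, 68W15, 05C80, 60C05.

\section{Introduction}

Suppose that $m$ keys are to be stored in $n$ cells of capacity $k$, and that each key has to occupy $\ell$ out of $h$ cells assigned to it at random. With cells as vertices and keys as hyperedges, the instance is the uniform random $h$-uniform hypergraph $H_{n,m,h}$. An \emph{allocation} is a choice by each hyperedge of at most $\ell$ of its vertices, with no vertex chosen more than $k$ times. Its size is the total number of choices. It is an \emph{$(\ell,k)$-orientation} if its size is $\ell m$. Throughout the paper $h>\ell\geq1$ and $k\geq 1$ are fixed, and
\[
\beta=k(h-\ell)\geq 2 .
\]
Lelarge \cite{lel}, following Gao and Wormald \cite{gw} who treated large $k$, found an explicit $c^*=c^*_{h,\ell,k}$ such that $H_{n,\lfloor cn\rfloor,h}$ is $(\ell,k)$-orientable with high probability (w.h.p.) if $c<c^*$, and w.h.p.\ is not if $c>c^*$.

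We ask how quickly the keys can find an orientation by talking to their cells. In one \emph{round}, each hyperedge sends a message to each of its vertices and receives their replies. Messages and local computations are unrestricted, and the parameters are known to all. This is the usual LOCAL model. Our lower bounds also allow the use of the vertex names $1,\dots,n$ and of shared randomness. Our main result is the following.

\begin{theorem}\label{the:main}
Let $H=H_{n,\lfloor cn\rfloor,h}$.
\begin{itemize}
\item[(i)] If $c<c^*$ and $\eps>0$, there is a randomised algorithm which w.h.p.\ finds an $(\ell,k)$-orientation of $H$ in $(2+\eps)\log_\beta\log n$ rounds.
\item[(ii)] For every $c>0$ there is $C$ such that any algorithm using at most $\log_\beta\log n-C$ rounds w.h.p.\ fails to find a maximum allocation, and hence an $(\ell,k)$-orientation.
\item[(iii)] If $c>c^*$, there is $C$ such that any algorithm using at most $(\log n)/C$ rounds w.h.p.\ fails to find a maximum allocation.
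\end{itemize}
\end{theorem}

The standard parallel method is peeling, in which a vertex with at most $k$ pending requests accepts all of them. It succeeds only below the density at which a core appears. For cuckoo hashing ($\ell=k=1$) the two thresholds compare as follows.

\begin{center}
\begin{tabular}{c|ccccc}
$h$&3&4&5&6&7\\
\hline
peeling&0.818&0.772&0.702&0.637&0.582\\
$c^*$&0.918&0.977&0.992&0.997&0.999
\end{tabular}
\end{center}

For $\ell=1$, Jiang, Mitzenmacher and Thaler \cite{jmt} showed that peeling takes $\log_\beta\log n+O(1)$ rounds below its threshold. By (ii), this is optimal among all algorithms up to an additive constant. By (i), going on to $c^*$ costs at most a factor $2+o(1)$. This factor cannot be avoided in general.

\begin{theorem}\label{the:two}
Let $h=2$ and $\ell=1$, let $k$ be sufficiently large, and let $k-\exp(-k^{2/3})\leq c<c^*$. For every $\eps>0$, any algorithm using at most
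\[
(1-\eps)\,\frac{\log\log n}{\log(4\sqrt k)}
\]
rounds w.h.p.\ fails to find a $(1,k)$-orientation of $H_{n,\lfloor cn\rfloor,2}$.
\end{theorem}

The range of $c$ is not empty, since the formula of \cite{lel} gives $c^*_{2,1,k}=k-e^{-\Omega(k)}$. Here $\beta=k$ and $\log k/\log(4\sqrt k)\to2$, so $2$ is the best absolute constant in Theorem \ref{the:main}(i). We do not determine the exact constant for a given choice of $h,\ell,k,c$ above the core threshold.

Protocols with $O(\log\log n)$ rounds go back to the simulation of shared memory by Karp, Luby and Meyer auf der Heide \cite{klm}. The version with $\ell$ copies out of $h$ is analysed in \cite{mss}, and parallel allocation of balls into bins in \cite{acmr,ste}. These protocols need more capacity than is required for an allocation to exist. One can be faster if keys may draw new cells adaptively \cite{lw}, and one can peel almost up to $c^*$ by changing the distribution of the hyperedges \cite{wal}. Both options change the problem. The $\{0,1\}$-valued message passing of \cite{lel} is reported there to break down when the core appears.

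On arbitrary graphs, orientations with nearly optimal degrees can be found in polylogarithmic time \cite{gs,har}. Much faster algorithms are known for sinkless orientation \cite{gs}, its hypergraph version \cite{hall,mns} and the Lov\'asz local lemma \cite{lll}. They start from a local condition which guarantees that a solution exists. No such condition is available here, as every finite hypertree occurs as a neighbourhood on both sides of $c^*$. To our knowledge, no algorithm with $o(\log n)$ rounds was known to work up to $c^*$. Lower bounds of order $\log\log n$ appear in \cite{bfh} for sinkless orientation; see also \cite{acmr,lw}. What (ii) adds is the exact leading constant on random instances.

Our approach uses the theorem of \cite{lel} only as an existence statement, and never needs the value of $c^*$. It also describes what can be done in a bounded number of rounds. Given the output of an algorithm, call a vertex \emph{overloaded} if it is chosen more than $k$ times. Cancel all choices of the hyperedges which chose an overloaded vertex, and call the other choices \emph{retained}. The \emph{loss} $D$ is the size of a maximum allocation minus the number of retained choices.

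\begin{theorem}\label{the:loss}
Let $\delta_{t,n}$ be the infimum of $\EE D/n$ over all $t$-round algorithms on $H_{n,\lfloor cn\rfloor,h}$, and let $\eps>0$. There is $C$ such that, for each sufficiently large $t$ and all $n\geq n_0(t)$,
\[
\exp(-C\beta^t)\leq\delta_{t,n}\leq\exp\big(-\beta^{(1/2-\eps)t}\big)\quad\mbox{if }0<c<c^*,
\qquad
\delta_{t,n}\geq e^{-Ct}\quad\mbox{if }c>c^* .
\]
\end{theorem}

Section \ref{sec:over} fixes notation and outlines the argument. Section \ref{sec:price} constructs a fractional orientation, and Section \ref{sec:int} turns it into an integral one. The upper bounds are completed in Section \ref{sec:large}, and the lower bounds are proved in Section \ref{sec:low}.

\section{Local structure and overview of the proof}\label{sec:over}

Two vertices are neighbours if they share a hyperedge. The ball $B(v,s)$ consists of $v$ and of the hyperedges containing a vertex at distance less than $s$ from $v$, with their vertices. Its size $|B(v,s)|$ counts vertices and hyperedges. Cycles and trees refer to the incidence graph. After $t$ rounds, the choice of a hyperedge $a$ is a function of the randomness and of the balls $B(v,t)$, $v\in a$. Constants may depend on $h,\ell,k,c$ and $\eps$.

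Let $\Tcal(c)$ be the Galton--Watson hypertree with root $o$ in which each vertex has a Poisson number of child hyperedges, with mean $ch$. We use three standard facts.
\begin{itemize}
\item[(F1)] There is $\Lambda>1$ such that $\EE\exp(|B(o,s)|/\Lambda^s)\leq2$ for all $s\geq1$. The same holds in $H_{n,\lfloor cn\rfloor,h}$ and in the \emph{binomial model}, where hyperedges are present independently with probability $cn/\binom nh$.
\item[(F2)] Give $\Tcal(c)$ i.i.d.\ labels, and consider an isomorphism-invariant property of a vertex which holds at $o$ with probability $\delta$. Then it holds somewhere in $B(o,s)$ with probability at most $2\Lambda^s\sqrt\delta$.
\item[(F3)] In $H_{n,\lfloor cn\rfloor,h}$, let $0\leq r\leq s=O(\log\log n)$, and let $\tau$ be a rooted hypertree of size at most $n^{1/4}$. Then $\PP(B(v,r)\simeq\tau)=(1+o(1))\PP(B(o,r)\simeq\tau)$, uniformly in $\tau$. Given $B(v,r)\simeq\tau$, the ball $B(v,s)$ contains a cycle with probability at most $|\tau|^2e^{O(s)}/n$. W.h.p.\ no ball of radius $s$ contains two cycles.
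\end{itemize}
Facts (F1) and (F3) come from breadth-first exploration. Fact (F2) follows from the Mass-Transport Principle \cite{al}, the Cauchy--Schwarz inequality and (F1).

Our algorithm has a large parameter $T$, which will be $\lceil\log_\beta\log n\rceil$. A probability is \emph{negligible} if it is $O(e^{-AT})$ for every constant $A$. By (F2), an event which is negligible at the root is negligible for a whole ball of radius $O(T)$.

For a finite set $X$ of vertices, put
\[
f(X)=\sum_a(\ell-|a\setminus X|)^+,\qquad e(X)=\sum_a(|a\cap X|-1)^+ .
\]
Every orientation makes at least $f(X)$ choices in $X$. By convexity in $|a\cap X|$,
\begin{equation}\label{eq:fe}
f(X)\leq\frac{\ell}{h-1}\,e(X).
\end{equation}
In a hypertree, $e(X)\leq|X|-1$ for $X\neq\emptyset$. The assumption $\beta\geq2$ is equivalent to $\ell/(h-1)<k$.

We now describe the algorithm informally. Local weak convergence shows that a bounded number of rounds can place almost all hyperedges. The difficulty is the rate. An error of $e^{-\Theta(t)}$ after $t$ rounds leads to $\log n$ rounds, and we need a doubly exponential decay.

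First, vertices raise prices until their fractional loads are slightly below $k$. Orientability at a larger density implies that the prices stay finite on the limiting tree. A high price can only be sustained by high prices in two disjoint subtrees, and so prices have doubly exponential tails.

Next, we round the fractional solution. All this is done on a hypergraph padded with fictitious hyperedges, which the algorithm does not distinguish from real ones until it deletes them. Each deletion then frees capacity at independent random places. After $o(T)$ rounds, outside a set $S$ of negligible density, all hyperedges are placed and all vertices have a short augmenting path to spare capacity.

Finally, $S$ emits a signal which decays by a factor $\theta\approx\beta^{-1/2}$ per step. Where the signal is strong, hyperedges move away from it. Where it is weak, they keep their choices. We give a rule between these extremes which overloads no vertex. Only about $\log n$ points of $S$ are in range of any vertex, so the signal is accurate enough after about $2\log_\beta\log n$ rounds.

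\section{Analysis of prices}\label{sec:price}

In this section $c'<c^*$ is fixed. The price process is a smoothed auction, in the spirit of \cite{ber,haj}.

\subsection{Local operators}

Given prices $p=(p_v)$, a hyperedge $a$ puts on each $v\in a$ the weight
\[
x_{av}(p)=\min\{1,(z_a-p_v)^+\},
\]
where $z_a$ is chosen so that the weights sum to $\ell$. The weights do not depend on this choice.

\begin{lemma}\label{lem:op}
(a) Raising $p_v$ by $\delta$ lowers $x_{av}$ by an amount in $[0,\delta]$, and lowers no other weight of $a$.

(b) The sum of $x_{av}(p)-x_{av}(p')$ over $\{v\in a:p_v>p'_v\}$ is at most $0$.

(c) If $x_{av}(p)>0$, $w\in a$ and $p_w\leq p_v-1$, then $x_{aw}(p)=1$.
\end{lemma}
\begin{proof}
In (a), the new $z_a$ can be taken in $[z_a,z_a+\delta]$. In (b), if $z_a\leq z'_a$, every term is non-positive. Otherwise every term of the complementary sum is non-negative, and the two sums add up to $0$. Part (c) is immediate.
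\end{proof}

Let $\Lcal_v(p)=\sum_{a\ni v}x_{av}(p)$. We say that $p\geq0$ is \emph{$\kappa$-tight} at $v$ if $p_v=0$ or $\Lcal_v(p)\geq\kappa$.

\begin{lemma}\label{lem:level}
Let $y>0$, and let $X$ be a finite set on which $p$ is $\kappa$-tight and at least $y$. Let $X'\supseteq X$ be finite and contain all neighbours of $X$ with price at least $y-1$. Then $\kappa|X|\leq f(X')$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:op}(c), a hyperedge $a$ with positive weight on $X$ puts weight $1$ on every vertex of $a\setminus X'$. Its weight on $X$ is therefore at most $\ell-|a\setminus X'|$.
\end{proof}

For $\kappa>0$, the \emph{$\kappa$-iteration} starts from $p^0=0$. The price $p_v^{j+1}$ is the least $y\geq0$ for which $\Lcal_v(y,p^j)\leq\kappa$, where $(y,p^j)$ is $p^j$ with its $v$-coordinate replaced by $y$. By Lemma \ref{lem:op}(c), $p^{j+1}_v$ exceeds the largest neighbouring price in $p^j$ by at most $1$. By Lemma \ref{lem:op}(a), $p^j$ is non-decreasing in $j$, and
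\begin{equation}\label{eq:tight}
p_v^{j+1}>0\quad\Longrightarrow\quad\Lcal_v(p_v^{j+1},p^j)=\kappa .
\end{equation}
In particular every $p^j$ is $\kappa$-tight at all vertices.

\subsection{Finite hypergraphs}

\begin{lemma}\label{lem:small}
Let $c>0$, $0<\gamma\leq1$ and $\zeta=(C_h(1+c)^2)^{-1/\gamma}$, where $C_h$ depends only on $h$. In the uniform and binomial models of density $c$, w.h.p.\ $e(X)\leq(1+\gamma)|X|$ whenever $|X|\leq\zeta n$.
\end{lemma}
\begin{proof}
By monotonicity, we may take $\lfloor2cn\rfloor$ independent uniform hyperedges. Let $|X|=s=xn$ and $y=1/((1+c)x)\geq1$. Each hyperedge satisfies $\EE y^{(|a\cap X|-1)^+}\leq1+2^hx/(1+c)$. By Markov's inequality and a union bound, some set of size $s$ violates the claim with probability at most $\big(e^{1+2^{h+1}}(1+c)^2x^\gamma\big)^s$. For $C_h$ large, the sum over $1\leq s\leq\zeta n$ tends to $0$.
\end{proof}

\begin{lemma}\label{lem:pi}
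There is $\eta\in(0,1)$, with $k-3\eta>\ell/(h-1)$, such that $\Tcal(c')$ almost surely carries finite prices $\pi\geq0$ satisfying $\Lcal_v(\pi)\leq k-2\eta$ for all $v$.
\end{lemma}
\begin{proof}
We first show that, for small $\eta$, w.h.p.\ all sets $X$ in $H_{n,\lfloor c'n\rfloor,h}$ satisfy
\begin{equation}\label{eq:slack}
f(X)\leq(k-3\eta)|X| .
\end{equation}
By (\ref{eq:fe}) and Lemma \ref{lem:small}, there is $\zeta>0$ such that this holds for $|X|\leq\zeta n$ and all small $\eta$. Suppose that a larger set $X$ violates (\ref{eq:slack}). Fix $c''\in(c',c^*)$ and add random hyperedges until the density is $c''$. W.h.p.\ at least $(c''-c')\zeta^hn/2$ of them fall inside $X$. If $3\eta<(c''-c')\zeta^h/2$, this makes $f(X)>k|X|$, so the larger hypergraph is not orientable. By \cite{lel} that has probability $o(1)$.

Run the $(k-2\eta)$-iteration and let $X_y=\{v:p_v^j\geq y\}$. Lemma \ref{lem:level} and (\ref{eq:slack}) give $|X_y|\leq\varrho|X_{y-1}|$ for integers $y\geq1$, where $\varrho=(k-3\eta)/(k-2\eta)$. By local convergence, $\PP(p_o^j\geq y)\leq\varrho^y$ on $\Tcal(c')$ for every $j$. Thus $\pi=\lim_jp^j$ is almost surely finite at $o$, and by (F2) at every vertex. The bound on the loads follows by continuity.
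\end{proof}

\subsection{Infinite trees}

From now on $\kappa=k-\eta$.

\begin{proposition}\label{prop:tail}
There is $\alpha>0$ such that the $\kappa$-iteration on $\Tcal(c')$ satisfies $\PP(\sup_jp_o^j>y)\leq\exp(-e^{\alpha y})$ for all large $y$.
\end{proposition}
\begin{proof}
The \emph{branch} of a hyperedge $a$ consists of its top vertex $u$, the hyperedge itself, and the $h-1$ independent copies of $\Tcal(c')$ rooted at its lower vertices. Consider the finitely supported price vectors on the branch which are $\kappa$-tight at every vertex except possibly $u$. Let $U(a)$ be the supremum of their values at the lower vertices of $a$.

Let $p$ be such a vector, with value $y$ at a lower vertex of $a$. For integers $0\leq i\leq y$, put
\[
X_i=\{v\neq u:\ d(u,v)\leq i+1,\ p_v\geq y-i\}.
\]
Apply Lemma \ref{lem:level} with $X=X_i$ and $X'=X_{i+1}\cup\{u\}$. With (\ref{eq:fe}), it gives $|X_{i+1}|\geq\mu|X_i|$, where $\mu=\kappa(h-1)/\ell>1$. Fix an integer $s$ with $\mu^s>h\max\{1/\eta,s+1\}$. Then $|X_s|\geq\mu^s$ whenever $y\geq s$.

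We first show that $U(a)<\infty$ almost surely. On one of the $h-1$ lower trees, take $\pi$ from Lemma \ref{lem:pi}, and let $A$ be the finite set of its vertices where $p>\pi$. The hyperedge $a$ puts weight at most $1$ on this tree. By Lemma \ref{lem:op}(b),
\[
(k-\eta)|A|\leq\sum_{v\in A}\Lcal_v(p)\leq1+(k-2\eta)|A|,
\]
so $|A|\leq1/\eta$. If $y\geq s$, some $v\in X_s$ therefore has $p_v\leq\pi_v$. Hence $U(a)$ is at most $s$ plus the largest value of $\pi$ within depth $s+1$.

Next, a line of descent starting with $a$ has at most $(h-1)(s+1)$ lower vertices within depth $s+1$. So if $y\geq s$, two vertices of $X_s$ have parent hyperedges $b,b'$, neither of which descends from the other. Restricting $p$ to their branches gives $U(b),U(b')\geq y-s$. Given that $b$ and $b'$ occur at specified positions in the tree, these variables are independent copies of $U(a)$. The expected number of such pairs within depth $s+1$ is a constant $C$. Thus
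\[
\PP(U>y+s)\leq C\,\PP(U>y)^2\qquad(y\geq0).
\]
Since $\PP(U>y)\to0$, the tail of $U$ is doubly exponential.

Finally, let $a\ni o$ and $w\in a\setminus\{o\}$. The vector $v\mapsto p_v^{(j-d(v,w))^+}$ has finite support, and it is $\kappa$-tight by (\ref{eq:tight}) and Lemma \ref{lem:op}(a). So $p_w^j\leq U(a)$. It follows that $\PP(\sup_jp^j_o>y+1)\leq c'h\,\PP(U>y)$.
\end{proof}

\begin{proposition}\label{prop:frac}
There are an integer $q$ and an algorithm with $O(\sqrt T)$ rounds which, on any locally finite hypergraph, discards some hyperedges and gives the others weights $y_{av}\in[0,1]\cap2^{-q}\mathbb Z$. The weights sum to $\ell$ at each remaining hyperedge and to at most $k$ at each vertex. On $\Tcal(c')$, the probability that $o$ lies in a discarded hyperedge is negligible.
\end{proposition}
\begin{proof}
Let $R=\lceil\sqrt T\rceil$ and $d_0=\eta/(2hk)$, and choose $q$ with $h2^{-q}\leq d_0/2$. Take the averages $R^{-1}\sum_{j<R}x_{av}(p_v^{j+1},p^j)$ and round them down to multiples of $2^{-q}$. The total at each vertex is at most $k-\eta$. By Lemma \ref{lem:op}(a) and telescoping, the total at $a$ is $\ell-d_a$, where
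\[
0\leq d_a\leq\frac{d_0}2+\frac1R\sum_{v\in a}p_v^R .
\]
Discard $a$ if $d_a>d_0$. By Proposition \ref{prop:tail} and (F2), this happens at the root with negligible probability.

Otherwise, add a total of $d_a$ to the $\ell$ largest weights of $a$, in multiples of $2^{-q}$ and without exceeding $1$. Each of these weights was at least $(1-d_a)/h\geq1/(2h)$, so it grows by a factor of at most $1+2hd_0$. Vertex totals are now at most $(k-\eta)(1+\eta/k)\leq k$.
\end{proof}

\section{From fractional to integral orientations}\label{sec:int}

A \emph{partial orientation} is an allocation $\sigma$ in which each hyperedge $a$ is either \emph{placed}, with $|\sigma(a)|=\ell$, or \emph{unplaced}, with $\sigma(a)=\emptyset$. A vertex is \emph{free} if it is chosen fewer than $k$ times. For each $a$, each $v\in\sigma(a)$ and each $w\in a\setminus\sigma(a)$, draw an arc $v\to w$. A vertex which is not free has exactly $\beta$ outgoing arcs, counted with multiplicity.

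Given $L\geq1$, a vertex is \emph{blocked} if no free vertex can be reached from it along at most $L$ arcs. Let $S=S(\sigma)$ be the set of vertices which are blocked or lie in an unplaced hyperedge. Let $N_j(v)$ count the non-backtracking walks in the incidence graph which start at $v$, traverse $j$ hyperedges and end in $S$.

\subsection{Repair by message passing}

The next proposition is deterministic and holds on every locally finite hypergraph.

\begin{proposition}\label{prop:repair}
Let $\beta^{-1/2}<\theta<1$. There is a constant $C_0$ with the following property. Given $\sigma$, $L$ and $t$, every hyperedge can choose $\ell$ of its vertices in $t+O(L)$ rounds, so that no vertex $v$ satisfying
\begin{equation}\label{eq:hyp}
N_{t+1}(v)\leq\theta^{-t}e^{-C_0L}
\end{equation}
is overloaded.
\end{proposition}
\begin{proof}
\emph{Thresholds.} Fix $\lambda\in(\beta^{-1/2},\theta)$. Call a vertex a \emph{seed} if it is free or belongs to $S$. Put $F_v(x)=0$ for $0\leq x<1$, and define recursively for $x\geq1$
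\begin{equation}\label{eq:F}
F_v(x)=
\begin{cases}
\lambda x&\mbox{if $v$ is a seed,}\\
\lambda\min\Big\{x,\ \sum_{v\to w}F_w(\lambda x)\Big\}&\mbox{otherwise.}
\end{cases}
\end{equation}
On $[\lambda^{-j},\lambda^{-j-1})$ we have $F_v(x)=\lambda x\,g_v(j)$. Here $g_v(-1)=0$, and for $j\geq0$ we have $g_v(j)=1$ at seeds and
\[
g_v(j)=\min\Big\{1,\ \lambda^2\sum_{v\to w}g_w(j-1)\Big\}
\]
elsewhere. By induction $g_v$ is non-decreasing, so $F_v$ is non-decreasing and right-continuous.

We have $g_v(j)>0$ exactly when a seed is within $j$ arcs of $v$. Every vertex is within $L$ arcs of a seed, so in that case $g_v(j)\geq\lambda^{2L}$. As $\lambda^2\beta>1$, there is $J=O(L)$ with $g_v(j)=1$ for all $v$ and all $j\geq J$. With $W=\lambda^{-J-1}$, we obtain
\begin{equation}\label{eq:Fprop}
F_v(x)>0\ \Longrightarrow\ F_v(x)\geq\lambda^{2L+1},\qquad\quad
F_v(x)=\lambda x\ \mbox{ for }x\geq\lambda W .
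\end{equation}
The set $S$ and the functions $F_v$ are computed in $O(L)$ rounds.

\emph{Messages.} Start from $\psi_{v\to a}=W\ind(v\in S)$ and perform $t$ times the update
\[
\psi_{v\to a}\leftarrow W\ind(v\in S)+\sum_{b\ni v,\,b\neq a}m_{b\to v},
\qquad\mbox{where}\quad
m_{b\to v}=\theta\sum_{w\in b\setminus\{v\}}\psi_{w\to b}.
\]
From now on $\psi$ denotes the final messages, and $m$ is computed from them. The messages are weighted counts of non-backtracking walks ending in $S$. One more update would increase $\psi_{v\to a}$ by at most $\xi=W\theta^{t+1}N_{t+1}(v)$. Therefore
\begin{equation}\label{eq:msg}
\psi_{v\to a}\geq\sum_{b\ni v,\,b\neq a}m_{b\to v}-\xi .
\end{equation}
For $C_0$ large, (\ref{eq:hyp}) implies $\xi<\min\{(\theta-\lambda)\lambda^{2L},\ \theta\lambda\beta-1\}$.

\emph{Decision.} A hyperedge $a$ gives each $v\in a$ the score
\[
\sco_a(v)=
\begin{cases}
\psi_{v\to a}&\mbox{if }v\in\sigma(a),\\
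\min\{x:\ F_v(x)>0\mbox{ and }F_v(x)\geq\psi_{v\to a}\}&\mbox{otherwise,}
\end{cases}
\]
and chooses $\ell$ vertices with the smallest scores. Scores of the second kind are at least $1$, and always $\sco_a(v)\geq\psi_{v\to a}$. Moreover
\begin{equation}\label{eq:score}
\sco_a(w)>x\quad\Longrightarrow\quad\psi_{w\to a}\geq
\begin{cases}
x&\mbox{if }w\in\sigma(a),\\
F_w(x)&\mbox{otherwise.}
\end{cases}
\end{equation}

Suppose that $v$ satisfies (\ref{eq:hyp}) and is overloaded, and fix $k+1$ hyperedges which choose it. Call such a hyperedge $a$ \emph{new} if $v\notin\sigma(a)$. At least one is new.

\emph{Case 1: $v\in S$.} Let $a$ be one of the $k+1$ hyperedges. It rejects $h-\ell$ vertices, all with score at least $\psi_{v\to a}\geq W$. Letting $x\uparrow\psi_{v\to a}$ in (\ref{eq:score}) and using (\ref{eq:Fprop}) gives $m_{a\to v}\geq\theta\lambda(h-\ell)\psi_{v\to a}$. Let $y\geq1$ be the least of the $k+1$ values $\psi_{v\to a}$. Then (\ref{eq:msg}) gives $y\geq\theta\lambda\beta y-\xi>y$, a contradiction.

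In the other cases $v\notin S$, so all hyperedges at $v$ are placed by $\sigma$. A new hyperedge $a$ then rejects some vertex of $\sigma(a)$, whence $m_{a\to v}\geq\theta\,\sco_a(v)$. Let $a$ be the new hyperedge with the least score $x=\sco_a(v)\geq1$. By definition of the score, $\psi_{v\to a}\leq F_v(x)$ and $F_v(x)>0$.

\emph{Case 2: there is another new hyperedge.} Then (\ref{eq:msg}) gives $\psi_{v\to a}\geq\theta x-\xi>\lambda x\geq F_v(x)$, a contradiction.

\emph{Case 3: $a$ is the only new hyperedge.} Then $v$ is not a seed, and the other $k$ hyperedges are exactly those $b$ with $v\in\sigma(b)$. For each of them, $\sco_b(v)=\psi_{v\to b}\geq\theta x-\xi>\lambda x$. So the $h-\ell$ vertices rejected by $b$ have score larger than $\lambda x$. Match them bijectively with $b\setminus\sigma(b)$, fixing those which already belong to this set. Since $\lambda x\geq F_w(\lambda x)$ for every $w$, (\ref{eq:score}) yields
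\[
m_{b\to v}\geq\theta\sum_{w\in b\setminus\sigma(b)}F_w(\lambda x).
\]
Summing over $b$ and using (\ref{eq:F}), (\ref{eq:Fprop}) and (\ref{eq:msg}), we get $\psi_{v\to a}\geq(\theta/\lambda)F_v(x)-\xi>F_v(x)$. This is again a contradiction.
\end{proof}

\subsection{Rounding with fictitious hyperedges}

Fix $\theta$ as above, and let $L=\lceil T^{1/4}\rceil$. Rounding one binary digit at a time along paths is a standard device; see \cite{fis}. Here the paths are cut by deleting fictitious hyperedges.

\begin{proposition}\label{prop:pre}
Let $c<c^*$. There is a randomised algorithm with $o(T)$ rounds which computes a partial orientation $\sigma$ of any locally finite hypergraph, and for which $\PP(o\in S(\sigma))$ is negligible on $\Tcal(c)$.
\end{proposition}
\begin{proof}
\emph{Padding.} Fix $c'\in(c,c^*)$, take $q$ from Proposition \ref{prop:frac}, and put $\eps_0=(1-c/c')/(q+2)$. Give the hyperedges of $\Tcal(c')$ independent classes, equal to $0$ with probability $c/c'$ and to each of $1,\dots,q+2$ with probability $\eps_0$.

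To each vertex of the input, attach a Poisson number, with mean $(c'-c)h$, of fictitious hyperedges with uniform non-zero classes. Attach to each of their new vertices an independent copy of $\Tcal(c')$ with classes. The input hyperedges get class $0$. Each input vertex simulates the trees attached to it, to the finite depth required. If the input is $\Tcal(c)$, the padded hypergraph is $\Tcal(c')$ with independent classes. All probabilities below refer to this case.

We delete the classes $1,\dots,q+2$ one at a time. Otherwise the algorithm treats real and fictitious nodes alike, and it breaks ties with i.i.d.\ labels. So, given the padded tree, its labels and the earlier deletions, each remaining hyperedge belongs to the next class independently, with probability at least $\eps_0$.

This has the following consequence.
\begin{quote}
$(*)$ If a partial orientation is computed before a deletion, then after the deletion $o$ is blocked with probability at most $(1-\eps_0)^{\beta^L}$, which is negligible.
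\end{quote}
Indeed, consider the directed paths from $o$ with at most $L$ arcs, before the deletion. If a hyperedge on such a path is deleted, the first deleted one frees a vertex which is still reachable. So $o$ can be blocked afterwards only if no vertex on these paths was free, and no hyperedge which chose one of these vertices is deleted. Directed paths do not backtrack, so there are then at least $\beta^L$ such hyperedges.

\emph{Rounding.} Apply Proposition \ref{prop:frac}, and let $\rho=\lceil T^{3/4}\rceil$. For $j=q,\dots,1$, suppose that all weights are multiples of $2^{-j}$, and consider the incidences carrying odd multiples. Pair them at each node. None is left over at a hyperedge, and at most one at a vertex. The pairings form trails. Delete the next class, and cut the trails at the deleted hyperedges.

On each piece which passes through at most $\rho$ hyperedges, alternately add and subtract $2^{-j}$. This is consistent on closed trails, which have even length. Discard all hyperedges on longer pieces, and set the weights of deleted and discarded hyperedges to $0$.

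The other hyperedges keep total weight $\ell$. The total at a vertex can increase only through its unpaired incidence, and then it was at most $k-2^{-j}$. All weights are now multiples of $2^{-j+1}$ in $[0,1]$. After $q$ steps we have a partial orientation, whose unplaced hyperedges are the discarded ones which have not been deleted.

Let $t_1=\lceil\sqrt T\rceil$ and $B=B(o,t_1+2)$, taken in the padded tree. By (F1), $|B|\leq\Lambda^{t_1+2}T^2$ except with negligible probability. A trail meets $B$ in at most $2t_1+4\leq T$ hyperedges. Suppose that one rounding step discards more than $T^3$ hyperedges of $B$. Then $T^2$ distinct trails each contain a run of $\rho$ consecutive undeleted hyperedges which meets $B$. There are at most $h\rho|B|$ possible runs, and a hyperedge lies on at most $h$ trails. So this has conditional probability at most
\[
\big(h\rho|B|\,e^{-\eps_0\rho/h}\big)^{T^2},
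\]
which is negligible.

\emph{A first repair.} Delete class $q+1$. By Proposition \ref{prop:frac}, $(*)$, (F2) and the last estimate, except with negligible probability $B$ contains no blocked vertex and at most $qT^3$ unplaced hyperedges. In that case, for large $T$,
\[
N_{t_1+1}(o)\leq hqT^3\leq\theta^{-t_1}e^{-C_0L}.
\]
Apply Proposition \ref{prop:repair} with $t=t_1$ to the undeleted hyperedges, and then unplace those which chose an overloaded vertex. By (F2), $o$ now lies in an unplaced hyperedge with negligible probability.

Finally delete class $q+2$ and use $(*)$ again. The input is a union of components of what remains, and $\sigma$ is the restriction to it. The number of rounds is $O(T^{3/4})$.
\end{proof}

\section{From branching processes to large hypergraphs}\label{sec:large}

We now prove Theorem \ref{the:main}(i) and the upper bound in Theorem \ref{the:loss}. Run the algorithm of Proposition \ref{prop:pre}. For some $r=o(T)$, the event $v\in S$ is determined by $B(v,r)$ and the private randomness of its nodes. Then apply Proposition \ref{prop:repair}, with the least $t$ such that
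\[
\theta^{-t}e^{-C_0L}\geq4\Lambda^r\beta^T .
\]
The total number of rounds is $(\log\beta/\log\theta^{-1}+o(1))T$. For $\theta$ close enough to $\beta^{-1/2}$, this is at most $(2+\eps/2)T$.

\begin{lemma}\label{lem:count}
On $\Tcal(c)$, for large $T$, we have $\PP\big(N_{t+1}(o)>4\Lambda^r\beta^T\big)\leq2\exp(-2\beta^T)$.
\end{lemma}
\begin{proof}
Let $Y$ be the number of vertices of $S$ at depth $r$. By (F2), $\delta=\sqrt{2\PP(Y>0)}$ is negligible. By (F1) and the Cauchy--Schwarz inequality, $\EE\exp(Y/(2\Lambda^r))\leq1+\delta$. Now $N_{t+1}(o)$ is a sum of independent copies of $Y$, one for each vertex at depth $t+1-r$. Since $\delta\leq\Lambda^{-t}$ for large $T$,
\[
\EE\exp\big(N_{t+1}(o)/(2\Lambda^r)\big)\leq\EE\exp(\delta|B(o,t)|)\leq2 .
\]
Markov's inequality completes the proof.
\end{proof}

So the root of $\Tcal(c)$ is overloaded with probability at most $2\exp(-2\beta^T)$. The loss is at most $\ell$ times the sum of the degrees of the overloaded vertices. For fixed $T$, local convergence and the Cauchy--Schwarz inequality give $\limsup_n\EE D/n=O(\exp(-\beta^T))$. This is the upper bound in Theorem \ref{the:loss}.

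For Theorem \ref{the:main}(i), take $T=\lceil\log_\beta\log n\rceil$ and $s=t+r+1$. We show that w.h.p.\ every vertex satisfies (\ref{eq:hyp}). By (F1), w.h.p.\ all balls of radius $2s$ have size at most $n^{1/4}$. By (F3) and Lemma \ref{lem:count}, the probability that $B(v,s)$ is a tree of at most this size and that (\ref{eq:hyp}) fails at $v$ is $O(n^{-2})$. A union bound deals with all vertices whose ball is a tree.

Suppose now that $B(v,s)$ contains a cycle. The walks counted by $N_{t+1}(v)$ then end in the set
\[
S'=\{u\in S:\ B(u,2s)\mbox{ contains a cycle}\}.
\]
By (F3), the expected number of vertices $u$ for which $B(u,r)$ contains a cycle is $e^{O(r)}=(\log n)^{o(1)}$. Again by (F3), the expected number of $u\in S'$ for which $B(u,r)$ is a tree of size at most $n^{1/4}$ is at most
\[
e^{O(T)}\,\EE\big[|B(o,r)|^2\ind(o\in S)\big].
\]
This tends to $0$, because $\PP(o\in S)$ is negligible. So w.h.p.\ $|S'|\leq\log n$. Also, w.h.p.\ every ball $B(v,s)$ has at most one cycle. It then contains at most two non-backtracking walks of a given length between two given vertices. Hence $N_{t+1}(v)\leq2\log n\leq4\Lambda^r\beta^T$, as required. \qed

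\section{Application of games to lower bounds}\label{sec:low}

By conditioning on the randomness, we may assume that the algorithm is deterministic. We regard it as defined on all hypergraphs with vertex set $\{1,\dots,n\}$, and we work in the binomial model, with hyperedge probability $p=cn/\binom nh$.

Let $Z$ be either the loss or the number of overloaded vertices of a $t$-round algorithm. Inserting a hyperedge changes the maximum size of an allocation by at most $\ell$, and changes the retained choices only within distance $t+2$. By (F1) and the Efron--Stein inequality, $\mathrm{Var}\,Z\leq ne^{O(t)}$. The binomial model has exactly $\lfloor cn\rfloor$ hyperedges with probability $\Omega(n^{-1/2})$. Chebyshev's inequality therefore gives the following, for a large constant $C$.
\begin{quote}
$(**)$ If $t\leq(\log n)/C$ and $\EE Z\geq n^{0.9}$ in the binomial model, then w.h.p.\ $Z$ is at least half of this expectation in $H_{n,\lfloor cn\rfloor,h}$.
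\end{quote}

\subsection{Trees and paths}

The next lemma combines the game argument of Marks \cite{mar}, brought to distributed computing in \cite{bcg}, with the support graphs of \cite{simple}.

Let $d_1,d_2\geq2$. Let $\Gamma$ be a $(d_1+d_2)$-regular bipartite graph with girth larger than $2r+2$ and with $e^{O(r)}$ nodes. One may take the bipartite double cover of a graph from \cite{es}. Let $\Gcal$ be the family of subtrees of $\Gamma$ with at least one edge, radius at most $r+1$, left degrees at most $d_1$ and right degrees at most $d_2$.

\begin{lemma}\label{lem:game}
Suppose that the edges of every $G\in\Gcal$ are oriented, and that the orientation of an edge $uv$ depends only on the edges of $G$ at nodes within $G$-distance less than $r$ from $\{u,v\}$. Then some $G\in\Gcal$ has a left sink of degree $d_1$ or a right sink of degree $d_2$.
\end{lemma}
\begin{proof}
For an edge $uv$ of $\Gamma$, let players $u$ and $v$ grow a tree from this edge. For $i=0,\dots,r-1$, first the left and then the right player chooses the child edges at depth $i$ on their own side, respecting the degree bounds. Player $u$ wins if the edge is finally oriented from $u$ to $v$, and player $v$ wins otherwise. The game is finite, so one player has a winning strategy. Direct $uv$ away from this player.

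By counting edges, some left node of $\Gamma$ has $d_1$ incoming edges, or some right node has $d_2$. Start $G$ with exactly that many incoming edges at such a node, and grow each branch with its winning strategy. This is well defined, since level $i$ of a branch depends only on the levels less than $i$ of the other branches. The starting node is a sink of $G$.
\end{proof}

\begin{proposition}\label{prop:low}
Let $t\geq1$, and let either $c>0$ and $s=\beta^t$, or $c>c^*$ and $s=t$. There is $C$ such that, if $s\leq(\log n)/C$, every $t$-round algorithm has $\EE D\geq ne^{-Cs}$ in the binomial model.
\end{proposition}

With $(**)$, this proves parts (ii) and (iii) of Theorem \ref{the:main} and the lower bounds in Theorem \ref{the:loss}.

\begin{proof}
By the max-flow min-cut theorem, a maximum allocation of a hypergraph $H$ with $m$ hyperedges has size
\[
\min_X\Big(k|X|+\sum_a\min\{\ell,|a\setminus X|\}\Big)=\ell m-\max_X\big(f(X)-k|X|\big).
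\]
Since $f$ is supermodular, there is a smallest optimal set $X(H)$. Call a hyperedge \emph{short} if it has at least $\ell$ vertices outside $X(H)$ but retains fewer than $\ell$ of them. The formula shows that $D$ is at least the number of short hyperedges.

\emph{Gadgets.} We turn each $G\in\Gcal$ into a hypertree $g$, to be added to a hypergraph $H_0$. The \emph{own} vertices of $g$ are isolated in $H_0$. Its other vertices, the \emph{anchors}, belong to $X(H_0)$. Left nodes of $G$ become own vertices, and each right node becomes a hyperedge containing its left neighbours. The remaining places are filled with distinct vertices as follows.
\begin{itemize}
\item For $s=\beta^t$, take $(d_1,d_2)=(k+1,h-\ell+1)$. Fill each hyperedge with own vertices.
\item For $s=t$, take $(d_1,d_2)=(2,2)$. Fill each hyperedge so that it has $\ell+1$ own vertices and $h-\ell-1$ anchors. At each left node, add $k-1$ more hyperedges, each with $\ell-1$ further own vertices and $h-\ell$ anchors.
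\end{itemize}
We take $r=2t+O(1)$. In both cases $g$ has size $O(s)$, and $|\Gcal|=e^{O(s)}$.

The gadget has an orientation using only own vertices. To see this, root $G$ at a left node and let each right node avoid its parent. So adding $g$ does not change $\max_X(f(X)-k|X|)$, and $X(H_0)$ stays optimal. The gadget contributes nothing to $f$ on subsets of $X(H_0)$. Hence $X(H_0\cup g)=X(H_0)$. Call $g$ \emph{bad} for $H_0$ if it contains a short hyperedge when the algorithm is run on $H_0\cup g$.

\emph{Existence of bad gadgets.} For some $\zeta>0$, a random $H_0$ w.h.p.\ has at least $\zeta n$ isolated vertices, and all its balls of radius $2t+6$ have size at most $\sqrt n$. If $c>c^*$, it is w.h.p.\ not orientable \cite{lel}, so $f(X(H_0))>k|X(H_0)|$. Then (\ref{eq:fe}) and Lemma \ref{lem:small} give $|X(H_0)|\geq\zeta n$. Fix such an $H_0$.

Give each node of $\Gamma$ the bounded supply of own vertices and anchors which it may need, drawn independently and uniformly from these sets. With probability at least $1/2$, all the drawn vertices are at mutual distance more than $2t+4$ in $H_0$. Each $G$ then defines a gadget $g$. Orient an edge of $G$ towards its left node if this choice is retained in $H_0\cup g$, and towards its right node otherwise. Since the anchors are far apart, Lemma \ref{lem:game} applies.

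A right sink of degree $d_2$ retains at most $\ell-1$ own vertices, so it is short. A left sink of degree $d_1$ is impossible in the first construction. In the second, it forces one of the $k-1$ added hyperedges at that node to be short (and is impossible if $k=1$). So some $G$ defines a bad gadget.

\emph{Counting.} A gadget with $j(g)$ hyperedges has $(h-1)j(g)+1$ vertices, and $p=\Theta(n^{1-h})$. A given $G$ therefore produces a given $g$ with probability at most $e^{O(s)}p^{j(g)}/n$. It follows that
\[
\sum_{g\ \mathrm{bad\ for}\ H_0}p^{j(g)}\geq ne^{-O(s)} .
\]
Now $\PP(H=H_0\cup g)\geq p^{j(g)}\PP(H=H_0)$. So the expected number of ways to write $H=H_0\cup g$, with $g$ bad for $H_0$, is at least $ne^{-O(s)}$. A gadget has size $O(s)$ and is connected through its own vertices, which have degree at most $k+1$ in $H$. Thus each short hyperedge accounts for at most $e^{O(s)}$ of these decompositions.
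\end{proof}

\subsection{Optimality of the factor two}

We prove Theorem \ref{the:two}. Let $h=2$ and $\ell=1$, and put
\[
\nu=4\sqrt k,\qquad\eta=2\exp(-k^{2/3}),\qquad t=\lfloor(1-\eps)\log_\nu\log n\rfloor,
\]
where $\eps<1$. We may assume that each edge chooses exactly one endpoint. Let $\delta$ be the expected fraction of overloaded vertices in the binomial graph $H$. By $(**)$, it is enough to show that $\delta\geq\exp(-Ct\nu^t)=n^{-o(1)}$ for a large constant $C$. Suppose that this fails along a sequence of values of $n$.

The plan is to play games on the random graph itself, with a budget for inserting edges. We raise the budgets step by step and show that almost all vertices remain unable to accept one more edge. An extra edge between two such vertices then has nowhere to go.

\emph{Faulty vertices.} Let $\widehat H$ be a binomial graph with edge probability $2p$. Declare each edge \emph{real} or \emph{optional} by a fair coin, and let $H$ consist of the real edges. Degrees refer to $H$. Put $N=3\nu^{t+1}$, and let $B_v$ be the ball of radius $t+1$ around $v$ in $\widehat H$. Call $v$ \emph{faulty} if one of the following holds:
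\begin{itemize}
\item $\deg v>3k$;
\item $B_v$ contains a cycle or has size larger than $\Lambda^{2t+2}$;
\item for some set $g$ of at most $N$ optional edges of $B_v$, the algorithm overloads $v$ on $H\cup g$.
\end{itemize}
Given $\widehat H$ and a fixed $g$, reversing the coins of $g$ shows that the last event is at most as likely as an overload of $v$ on $H$. In a ball of size at most $\Lambda^{2t+2}$ there are $e^{O(tN)}$ choices of $g$. So for $C$ large, the last two conditions w.h.p.\ concern $o(n)$ vertices. The vertices of degree above $3k$ w.h.p.\ have total degree $e^{-\Omega(k)}n$.

For large $k$ we can therefore fix an outcome in which
\begin{equation}\label{eq:outcome}
\sum_{v\ \mathrm{faulty}}(1+\deg v)\leq\eta n,\qquad kn-|E(H)|\leq\eta n,
\end{equation}
and the optional edges contain a matching of size $n/10$. By Lemma \ref{lem:small} with $\gamma=1/(25\sqrt k)$, for which $\zeta=\exp(-O(\sqrt k\log k))$, we may also assume that in $H$
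\begin{equation}\label{eq:sparse}
e(X)\leq(1+\gamma)|X|\qquad\mbox{whenever }|X|\leq21k\eta n .
\end{equation}

\emph{Games with budgets.} Let $uv$ be an edge of $\widehat H$ with a non-faulty endpoint, and regard it as present. For $i=0,\dots,t-1$, players $u$ and $v$, in a fixed order, decide which optional child edges to insert at the vertices of depth $i$ on their own side. The endpoints have depth $0$. An insertion at depth $i$ costs $\nu^{-i}$, and each player has a total budget. A player wins if the algorithm finally assigns $uv$ to the other endpoint. For any two budgets exactly one player has a winning strategy. This player still wins with a larger budget, or against a smaller one.

Let $v$ be non-faulty and $w\leq3\nu$. Consider a set of real edges at $v$ whose other endpoints win against budget $w$, using budgets of sum at most $\nu w/3$. We claim the following.
\begin{itemize}
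\item[(a)] The set does not have $k+1$ edges.
\item[(b)] If it has $k$ edges, then $v$ wins on every other real edge at $v$ with budget $w/3$ against $\nu w/2$. If $w\geq6$, the same holds on optional edges.
\end{itemize}
To see this, play the winning strategies simultaneously in their branches, as in Lemma \ref{lem:game}. In (b), the opponent of $v$ plays in one further branch. Nothing else is inserted. Costs measured from $v$ are smaller by a factor $\nu$. So the total cost measured from $v$ is at most $w/3+w/2$, plus $1$ if the further edge is optional. This is at most $w$. Hence every strategy faces a legal opponent, and at most $w\nu^t\leq N$ edges are inserted. All edges of the set are then assigned to $v$, and $v$ is not overloaded. Both claims follow.

\emph{Raising the budgets.} Let $w_j=(\nu/2)^j\nu^{-t}$, and let $J$ be the first index with $w_J\geq6$. Then $w_J\leq3\nu$. At stage $j\leq J$, a real edge is \emph{sent} by the player who wins when both budgets are $w_j$, and \emph{received} by the other. It is \emph{firm} if the sender wins even with budget $w_j/\nu$ against $w_j$. Edges with two faulty endpoints are directed arbitrarily. Let $d_j(v)$ be the number of edges received by $v$.

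Let $Z_j$ consist of the faulty vertices, and of the vertices with $d_j(v)\geq k$ which receive fewer than $k-\sqrt k$ firm edges. For large $k$ we have $(k+1)/\nu+\sqrt k+1\leq\nu/3$. So (a) shows that $d_j(v)\leq k$ outside $Z_j$. Call $v$ \emph{saturated} at stage $j$ if $v\notin Z_j$ and $d_j(v)=k$. Then (b) applies to $v$. In particular, for $j<J$, every edge sent by a saturated vertex keeps its direction and is firm at stage $j+1$.

We prove by induction that $|Z_j|\leq3\eta n$. At stage $0$ no insertion is affordable, so all edges at non-faulty vertices are firm and $|Z_0|\leq\eta n$. Assume the bound at stage $j$, and let $Y$ be the set of unsaturated vertices. By (\ref{eq:outcome}),
\[
\sum_v(k-d_j(v))^+\leq\eta n+\sum_{v\in Z_j}(d_j(v)-k)^+\leq2\eta n+2k|Z_j| .
\]
Consequently
\begin{equation}\label{eq:Y}
|Y|\leq7k\eta n .
\end{equation}
Let $Y'$ consist of $Y$ and of the saturated vertices which receive at least two edges from $Y$. Then $|Y'|\leq3|Y|$. Otherwise some $3|Y|$ vertices would span at least $4|Y|$ edges, contrary to (\ref{eq:sparse}).

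Suppose that $j<J$. Let $s(v)$ be $k$ minus the number of edges which $v$ receives from saturated vertices. Equivalently, $s(v)$ is $k-d_j(v)$ plus the number of edges received from $Y$. Since $d_j=k$ outside $Y$, (\ref{eq:outcome}) and (\ref{eq:sparse}) give
\begin{equation}\label{eq:cons}
\sum_{v\in Y'}(s(v)-1)\leq\eta n+e(Y')-|Y'|\leq\eta n+\sqrt k\,\eta n .
\end{equation}
On $Y'\setminus Z_j$ we have $s(v)\geq1$. At any non-faulty vertex $s(v)\geq0$, since it cannot receive $k+1$ firm edges at stage $j+1$. At a faulty vertex $s(v)\geq-\deg v$. So the negative terms in (\ref{eq:cons}) have total absolute value at most $|Z_j|+\eta n\leq4\eta n$. On the other hand, every non-faulty $v\in Z_{j+1}$ has $s(v)>\sqrt k$, and therefore belongs to $Y'$. Hence
\[
(\sqrt k-1)\big(|Z_{j+1}|-\eta n\big)\leq(\sqrt k+5)\,\eta n .
\]
For large $k$ this gives $|Z_{j+1}|\leq3\eta n$, which completes the induction.

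At stage $J$, by (\ref{eq:Y}), fewer than $n/10$ vertices are unsaturated. So some optional edge has two saturated endpoints. By (b), each of them wins on this edge with budget $w_J/3$ against $\nu w_J/2$. Both then win the game in which the two budgets are $w_J/3$. This contradiction proves Theorem \ref{the:two}. \qed

\end{document}
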